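# Proper Bayes Minimax Estimators of a Normal Precision Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of $\Sigma^{-1}$ under Stein's loss from a $p\times p$ Wishart matrix with $n$ degrees of freedom. For all $p\ge3$ and $n\ge p+2$ we prove that some probability distribution on $\Sigma$ has a minimax Bayes estimator. More precisely, given any orthogonally equivariant minimax estimator and any compact set of parameters, there is a proper Bayes minimax estimator which is at least as good on that set. The prior is a limit of Lagrange multipliers of finite convex programs, and the main point is to bound their total mass. This is done by a Hardy-type inequality for the risk together with Wiener's Tauberian theory.

*2020 Mathematics Subject Classification:* 62C20; 62C10; 62C15; 62H12.

## 1 Introduction

Let $W$ be the matrix of sums of squares and products of $n$ independent $N_p(0,\Sigma)$ vectors. A positive definite estimate $A$ of the precision matrix $\Sigma^{-1}$ is commonly judged by Stein's loss
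$$L(A,\Sigma)=\operatorname{tr}(A\Sigma)-\log\det(A\Sigma)-p,$$
which equals $2\,\mathrm{KL}\big(N_p(0,\Sigma)\,\|\,N_p(0,A^{-1})\big)$. We write $R(\Sigma,A)=\mathbb E_\Sigma L(A(W),\Sigma)$ for the risk. For $n\ge p+2$ the minimax value $R_0$ is finite.

A basic question about any minimax problem is whether minimaxity is compatible with a proper prior. For a normal mean, Strawderman [19] showed that it is, from dimension five on. Here we answer this question for the precision matrix when $p\geq 3$.

The classical minimax estimator is the analogue of the triangular estimator of James and Stein [8], see [11]. It comes from an improper prior and is inadmissible for $p\ge2$. Orthogonally equivariant improvements are obtained by averaging over rotations [15, 20]. Krishnamoorthy and Gupta [11] proposed a simpler equivariant rule, shown to be minimax by Perron [13] for $p=2$ and by Sheena [16] for $p=3$. On the Bayesian side, the shrinkage priors of [1, 23] perform well in simulations, and least favorable sequences of priors for the covariance problem were constructed in [22]. We know of no published proper Bayes minimax estimator of $\Sigma^{-1}$ in any dimension.

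One obstacle is specific to the precision matrix. The unbiased risk estimates used for $\Sigma$, as in [6], remove a factor $\Sigma^{-1}$ from an expectation by integrating by parts. Our risk contains $\Sigma$ itself, so they do not apply.

As a first example, take $p=3$ and $n=5$. The best multiple of $W^{-1}$ is $W^{-1}$, and it has constant risk $R_0+\log(9/4)$. The following theorem applies already in this smallest case. We call an estimator *equivariant* if $A(OWO')=OA(W)O'$ for all orthogonal $O$.

**Theorem 1.1.** *Let $p\ge3$ and $n\ge p+2$. Let $A$ be an equivariant minimax estimator of $\Sigma^{-1}$, and let $K$ be a nonempty compact set of positive definite matrices. There is an orthogonally invariant probability measure whose Bayes estimator $B$ satisfies*
$$R(\Sigma,B)\le R_0\ \text{ for all }\Sigma,\qquad R(\Sigma,B)\le R(\Sigma,A)\ \text{ for all }\Sigma\in K.$$
*In particular, there exists a minimax estimator of $\Sigma^{-1}$ which is proper Bayes and admissible.*

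Section 2 fixes the notation and recalls the facts we need. Section 3 describes the model when the eigenvalues of $\Sigma$ are far apart. In Section 4 we state an inequality for least favorable sequences of priors and deduce Theorem 1.1 from it. The inequality is proved in the next two sections: Section 5 constructs an estimator whose risk stays well below $R_0$, and Section 6 compares it with Bayes estimators. Section 7 contains two consequences and an example.

## 2 Background

Throughout, $p\ge3$ and $n\ge p+2$. The letters $C,c$ denote positive constants that depend only on $n$ and $p$, unless stated otherwise.

### 2.1 The minimax value

Put
$$d_i=\frac{(n-i)(n-i-1)}{n-1},\qquad 1\le i\le p.$$
Then $d_1>\dots>d_p>0$, and
$$\sum_{i\le k}\frac1{d_i}=\frac{k}{n-k-1}.\tag{2.1}$$
Write $W=SS'$ with $S$ lower triangular. The best estimator equivariant under the triangular group is $S'^{-1}\operatorname{diag}(d_i)S^{-1}$. It has constant risk, and it is minimax by the Hunt–Stein theorem [9, 11]. Thus
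$$R_0=\sum_{i=1}^p\big(\mathbb E\log\chi^2_{n-i+1}-\log d_i\big).$$

Since $L\ge0$, every risk function is lower semicontinuous by Fatou's lemma. A bounded risk function is continuous. Indeed, for $\Sigma$ near $\Sigma_0$ the Wishart density is at most a constant times the density at $2\Sigma_0$, and $L(A,\Sigma)$ is at most a constant times $1+L(A,2\Sigma_0)$. So dominated convergence applies.

### 2.2 Equivariant estimators and invariant priors

Let $l_1>\dots>l_p$ be the eigenvalues of $W$, with unit eigenvectors $g_i$. The ordered logarithms of the eigenvalues of $\Sigma$ form a point $\theta$ of the cone
$$\mathcal C=\{\theta\in\mathbb R^p:\theta_1\ge\dots\ge\theta_p\}.$$
Define
$$X=(\log l_1,\dots,\log l_p)\in\mathcal C,\qquad Z=X-\theta,\qquad Y_i=d_i\,\frac{g_i'\Sigma g_i}{l_i}.$$
The joint law of $(Y,Z)$ depends on $\Sigma$ only through $\theta$.

An equivariant estimator commutes with the reflections in the vectors $g_i$. It therefore has the form
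$$A_\varphi(W)=\sum_i\frac{d_i\,\varphi_i(X)}{l_i}\,g_ig_i',\qquad \varphi_i>0.$$

**Definition 2.1.** The *gain* of $\varphi$ is
$$D_\varphi(\theta)=R_0-R(\Sigma,A_\varphi)=\sum_{i=1}^p\mathbb E_\theta\big[1+\log\varphi_i(X)-\varphi_i(X)Y_i\big].\tag{2.2}$$

The second equality uses $\sum_i\mathbb E_\theta Z_i=\sum_i\mathbb E\log\chi^2_{n-i+1}$. We always have $D_\varphi\le R_0$, and $A_\varphi$ is minimax exactly when $D_\varphi\ge0$ on $\mathcal C$.

A finite nonzero measure $\Pi$ on $\mathcal C$ defines an invariant prior, in which the eigenvectors of $\Sigma$ are Haar distributed. The posterior expected loss has the unique minimizer $(\mathbb E[\Sigma\mid W])^{-1}$. This estimator is equivariant and corresponds to
$$\varphi^\Pi_i=1/\mathbb E[Y_i\mid X].$$
We write $D_\Pi$ for its gain. For finitely supported $\Pi$ we put
$$I(\Pi)=\int D_\Pi\,d\Pi=\max_\varphi\int D_\varphi\,d\Pi.$$
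When $\Pi$ varies among the nonzero measures on a fixed finite set, $\mathbb E[\Sigma\mid W]$ stays in a compact set of positive definite matrices. Hence $D_\Pi(\theta)$ is finite and depends continuously on the weights of $\Pi$.

### 2.3 Ideals of integrable functions

We use the following form of Wiener's theorem. It expresses the fact that a point is a set of spectral synthesis.

**Proposition 2.2** ([14, Section 7.2]). *Let $\mathcal J$ be a closed ideal of the convolution algebra $L^1(\mathbb R^p)$. Suppose the Fourier transforms of its members have no common zero in $\mathbb R^p\setminus\{0\}$. Then $\mathcal J$ contains every $f\in L^1(\mathbb R^p)$ with $\int f=0$.*

## 3 Dispersed eigenvalues and the limit model

We now let the smallest gap $\gamma(\theta)=\min_k(\theta_k-\theta_{k+1})$ tend to infinity. The limit in distribution of the sample eigenvalues and eigenvectors was found by Takemura and Sheena [21]. We need convergence in total variation, so we give a direct argument.

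All values of $\theta$ can be realized on one probability space. Take $\Sigma=\operatorname{diag}(e^{\theta_i})$ and $W=\Sigma^{1/2}TT'\Sigma^{1/2}$. Here $T$ is lower triangular with independent entries, $T_{ii}>0$, $U_i=T_{ii}^2\sim\chi^2_{n-i+1}$, and $T_{ij}\sim N(0,1)$ for $i>j$. Let $\Lambda$ be the largest absolute value of the logarithm of an eigenvalue of $TT'$.

**Lemma 3.1.** *For all $\theta$ we have $|Z_i|\le\Lambda$ and $e^{-\Lambda}\le Y_i/d_i\le e^{\Lambda}$. Moreover, $\mathbb Ee^{s\Lambda}<\infty$ for $s<3/2$.*

*Proof.* The first assertion follows from $e^{-\Lambda}\Sigma\le W\le e^\Lambda\Sigma$. For the second, $\operatorname{tr}(TT')$ has all moments. Each diagonal entry of $(TT')^{-1}$ is distributed as $1/\chi^2_{n-p+1}$, and $n-p+1\ge3$. ∎

Define
$$Z_i^\infty=\log U_i,\qquad Y_i^\infty=d_i\,(T^{-1}T'^{-1})_{ii}.$$
By a *test variable* we mean $F=f(Y,Z)$, where $f$ is a polynomial of degree at most one in $Y$. We put $F^\infty=f(Y^\infty,Z^\infty)$, and we attach to $F$ two signed measures on $\mathbb R^p$:
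$$\kappa_F^\theta(dz)=\mathbb E_\theta[F;\,Z\in dz],\qquad \kappa_F(dz)=\mathbb E[F^\infty;\,Z^\infty\in dz].$$
By Lemma 3.1, the total variation of $\kappa_F^\theta$ is bounded in $\theta$. The measure $\kappa_F$ is absolutely continuous, and we regard it as an element of $L^1(\mathbb R^p)$.

**Proposition 3.2.** *For every test variable, $\kappa_F^\theta\to\kappa_F$ in total variation as $\gamma(\theta)\to\infty$.*

*Proof.* The matrix $T'\Sigma T$ has eigenvalues $l_i$ and unit eigenvectors $o_i=l_i^{-1/2}T'\Sigma^{1/2}g_i$. In these terms $Y_i=d_i|T'^{-1}o_i|^2$.

Fix $k$ and put $e=e_1\wedge\dots\wedge e_k$. As $\gamma(\theta)\to\infty$, the matrix $e^{-\theta_1-\dots-\theta_k}\bigwedge^k\Sigma$ tends to $ee'$. Since $T'$ is upper triangular,
$$e^{-\theta_1-\dots-\theta_k}\textstyle\bigwedge^k(T'\Sigma T)\longrightarrow U_1\cdots U_k\,ee'.$$
The largest eigenvalue on the left is $\exp(Z_1+\dots+Z_k)$, with eigenvector $o_1\wedge\dots\wedge o_k$. The largest eigenvalue of the limit is simple, and a simple eigenvalue and its eigenprojection depend smoothly on the matrix.

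Using all $k$, we find that $Z\to Z^\infty$ locally in $C^1$ as a function of $T$, and that $o_io_i'\to e_ie_i'$. Hence $Y\to Y^\infty$ pointwise. Lemma 3.1 and dominated convergence give $\mathbb E|F-F^\infty|\to0$.

Now use $(Z^\infty,N)$ as coordinates for $T$, where $N$ lists the entries below the diagonal. The maps $\Phi_\theta:(Z^\infty,N)\mapsto(Z,N)$ tend to the identity locally in $C^1$. On any fixed ball they are eventually diffeomorphisms onto their images. By the change of variables formula, the image under $\Phi_\theta$ of a continuous compactly supported signed density tends to that density in $L^1$. Taking images does not increase total variation, so the same holds, in total variation, for every integrable density. Apply this to $F^\infty$ times the density of $(Z^\infty,N)$, and project to the first factor. ∎

The next result shows that the variables $Y_k^\infty$ separate the frequency zero from all other frequencies.

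**Proposition 3.3.** *We have $\mathbb EY_k^\infty=1$ for all $k$. The only common zero of the Fourier transforms of $\kappa_{Y_1-1},\dots,\kappa_{Y_p-1}$ is the origin. The vectors*
$$\beta_k=\mathbb E\big[(Y_k^\infty-1)Z^\infty\big],\qquad 1\le k\le p,$$
*form a basis of $\mathbb R^p$.*

*Proof.* Let $T_{[k]}$ be the leading $k\times k$ block of $T$. Then $S_k=\sum_{i\le k}Y_i^\infty/d_i$ is the squared Frobenius norm of $T_{[k]}^{-1}$. The last row of $T_{[k]}^{-1}$ is $T_{kk}^{-1}(-\tau'T_{[k-1]}^{-1},1)$, where $\tau$ is standard normal and independent of $T_{[k-1]}$ and $U$. Averaging its squared length over $\tau$ gives $(1+S_{k-1})/U_k$. By induction,
$$\mathbb E[Y_k^\infty\mid U]=\frac{d_k}{U_k}\prod_{j<k}\Big(1+\frac1{U_j}\Big).$$

For real $s$, the number $\mathbb EU_j^{\mathrm is}$ is nonzero because the gamma function has no zeros, and $\mathbb EU_j^{\mathrm is-1}=\mathbb EU_j^{\mathrm is}/(n-j-1+2\mathrm is)$. Consequently,
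$$G_k(\xi):=\frac{\mathbb E[Y_k^\infty e^{\mathrm i\xi\cdot Z^\infty}]}{\mathbb E[e^{\mathrm i\xi\cdot Z^\infty}]}=\frac{d_k}{n-k-1+2\mathrm i\xi_k}\prod_{j<k}\frac{n-j+2\mathrm i\xi_j}{n-j-1+2\mathrm i\xi_j}.\tag{3.1}$$
At $\xi=0$ the product telescopes, and $G_k(0)=1$. The equations $G_1(\xi)=\dots=G_p(\xi)=1$ give in turn $\xi_1=0,\dots,\xi_p=0$.

Finally, $\beta_k=-\mathrm i\nabla G_k(0)$. Its $k$th coordinate is $-2/(n-k-1)$ and its later coordinates vanish, so the $\beta_k$ are linearly independent. ∎

From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to the inner product on $\mathbb R^p$ for which $\beta_1,\dots,\beta_p$ are orthonormal.

## 4 Least favorable sequences

For a probability measure $\Pi$, the number $I(\Pi)$ is the amount by which its Bayes risk falls short of $R_0$.

**Definition 4.1.** A sequence $(\Pi_m)$ of finitely supported probability measures on $\mathcal C$ is *least favorable* if $I(\Pi_m)\to0$.

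Along such a sequence the average gain of the Bayes estimator tends to zero. Our main technical result says that a quadratically weighted average does not.

**Theorem 4.2.** *There is a quadratic polynomial $w$, positive on $\mathcal C$, such that every least favorable sequence satisfies*
$$\liminf_{m\to\infty}\int w\,D_{\Pi_m}\,d\Pi_m\ \ge\ \frac14.$$

### 4.1 From Theorem 4.2 to Theorem 1.1

We assume Theorem 4.2 for the moment. Following the restricted Bayes approach of Hodges and Lehmann [7], we treat the constraint $D_\varphi\ge0$ by a Lagrange multiplier, which becomes part of the prior.

**Proposition 4.3.** *Let $K\subset\mathcal C$ be nonempty and compact, and let $\psi$ be continuous on $K$. Put*
$$s^*=\sup\Big\{\min_K(D_\varphi-\psi)\ :\ D_\varphi\ge0\text{ on }\mathcal C\Big\}.$$
*There is a finite nonzero measure $\Pi$ on $\mathcal C$ with $D_\Pi\ge0$ on $\mathcal C$ and $D_\Pi-\psi\ge s^*$ on $K$.*

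The supremum is over a nonempty set, by Proposition 5.3 below.

*Proof.* Choose finite sets $E_1\subset E_2\subset\cdots$ in $\mathcal C$, all meeting $K$, such that $\bigcup E_m$ is dense in $\mathcal C$ and $K\cap\bigcup E_m$ is dense in $K$.

*The finite problems.* Minimize
$$I(\nu+\mu)-\int\psi\,d\nu$$
over probability measures $\nu$ on $K\cap E_m$ and nonnegative measures $\mu$ on $E_m$. This function is continuous. It tends to infinity with the mass of $\mu$, because Proposition 5.3 provides an estimator with strictly positive gain. So there is a minimizer $(\nu_m,\mu_m)$. Write $D_m=D_{\nu_m+\mu_m}$.

If $\Pi$ and $\Pi_\epsilon=\Pi+\epsilon\Pi'$ are nonzero nonnegative measures on $E_m$, the description of $I$ as a maximum gives
$$\epsilon\int D_\Pi\,d\Pi'\le I(\Pi_\epsilon)-I(\Pi)\le\epsilon\int D_{\Pi_\epsilon}\,d\Pi'.$$
By continuity, the derivative of $I$ at $\Pi$ in the dire\-ction $\Pi'$ is $\int D_\Pi\,d\Pi'$. The first order conditions at the minimizer are therefore
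$$D_m\ge0\ \text{ on }E_m,\qquad D_m=0\ \text{ on }\operatorname{supp}\mu_m,\qquad D_m-\psi\ge s_m\ \text{ on }K\cap E_m,\tag{4.1}$$
where $s_m=\int(D_m-\psi)\,d\nu_m$. For any $\varphi$ with $D_\varphi\ge0$, we obtain
$$s_m=I(\nu_m+\mu_m)-\int\psi\,d\nu_m\ge\int(D_\varphi-\psi)\,d\nu_m.$$
Hence $s_m\ge s^*$.

*The masses are bounded.* Let $M_m$ be the mass of $\nu_m+\mu_m$, and suppose that $M_m\to\infty$ along a subsequence. Put $\Pi_m=(\nu_m+\mu_m)/M_m$, so that $D_{\Pi_m}=D_m$. By (4.1) and $D_m\le R_0$,
$$0\le I(\Pi_m)\le\frac{R_0}{M_m},\qquad \int wD_m\,d\Pi_m\le\frac{R_0\max_Kw}{M_m}.$$
Both bounds tend to zero, which contradicts Theorem 4.2.

*The limit.* Pass to a subsequence along which $\nu_m+\mu_m$ converges vaguely to a finite measure $\Pi$. Since $K$ is compact, $\Pi(K)\ge1$. The corresponding invariant priors on positive definite matrices also converge vaguely.

For fixed $W$, the likelihood is at most a constant times $\prod_i\sigma_i^{-n/2}e^{-l_p/(2\sigma_i)}$, where $\sigma_i=e^{\theta_i}$. Since $n>2$, both the likelihood and its product with $\Sigma$ tend to zero as $\theta\to\infty$. The masses are bounded, so the integrals of these two functions converge. Thus the Bayes estimators of $\nu_m+\mu_m$ converge pointwise to that of $\Pi$.

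By Fatou's lemma, $D_\Pi\ge\limsup_mD_m$. Hence (4.1) gives the two required inequalities on dense subsets of $\mathcal C$ and of $K$. They extend to all points, because $D_\Pi$ is upper semicontinuous and $\psi$ is continuous. ∎

*Proof of Theorem 1.1.* Replace $K$ by its image in $\mathcal C$, and let $\psi$ be the gain of $A$. This function is continuous by Section 2.1, and $s^*\ge0$. Normalize the measure of Proposition 4.3 to have mass one. Its Bayes estimator $B$ satisfies both inequalities.

The Bayes risk is finite, and the posterior expected loss has a unique minimizer. So an estimator whose risk is nowhere larger than that of $B$ equals $B$ almost everywhere. Thus $B$ is admissible. An equivariant minimax $A$ exists by Proposition 5.3, which gives the last assertion. ∎

It remains to prove Proposition 5.3 and Theorem 4.2.

## 5 A comparison estimator

### 5.1 Adding one observation

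We begin with $\varphi\equiv1$, which is the estimator of Krishnamoorthy and Gupta [11], and we write $D_{\mathbf 1}$ for its gain. The inequality $D_{\mathbf 1}\ge0$ is proved in [13, 16] for $p\le3$. We need a quantitative form for every $p$. The device of expressing $\mathbb E\operatorname{tr}(\Sigma W^{-1})$ through the leverage of an extra observation is known from least squares theory, see [12]. We apply it to part of the spectrum.

**Proposition 5.1.** *For $0\le k\le p$ put*
$$b_k(\theta)=\frac k{n-k-1}-\sum_{i\le k}\frac{\mathbb E_\theta Y_i}{d_i}.$$
*Then $b_0=b_p=0$, and $b_k(\theta)\ge c\,e^{-(\theta_k-\theta_{k+1})}$ for $1\le k<p$.*

*Proof.* The equality $b_p=0$ says that $\mathbb E\operatorname{tr}(\Sigma W^{-1})=p/(n-p-1)$, which is standard. Let $1\le k<p$, and let $x\sim N_p(0,\Sigma)$ be independent of $W$. Then $\mathbb E_\theta Y_i/d_i=\mathbb E[(g_i'x)^2/l_i]$.

Let $l_j^+$ and $g_j^+$ be the eigenvalues and unit eigenvectors of $W^+=W+xx'$, and put $u_j=x'g_j^+/\sqrt{l_j^+}$. Almost surely $l_1^+>l_1>l_2^+>\dots>l_p^+>l_p$.

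The law of the $p\times(n+1)$ data matrix is invariant under orthogonal transformations on the right. So its right singular vectors form a uniform frame independent of $W^+$, and $u$ is the last row of this frame. Therefore $u$ is independent of $W^+$ and is distributed as the first $p$ coordinates of a uniform unit vector in $\mathbb R^{n+1}$. In particular, $V=1-\sum_{j\le k}u_j^2$ has the beta distribution with parameters $(n+1-k)/2$ and $k/2$. Thus
$$\mathbb EV^{-1}=1+\frac k{n-k-1}.\tag{5.1}$$

Put
$$P(z)=\prod_{j\le k}\frac{z-l_j}{z-l_j^+},\qquad Q(z)=\prod_{j>k}\frac{z-l_j}{z-l_j^+}.$$
The formula for the determinant of a rank one perturbation gives
$$PQ=1+\sum_{j=1}^p\frac{l_j^+u_j^2}{z-l_j^+},\qquad \frac1{PQ}=1-\sum_{i=1}^p\frac{(g_i'x)^2}{z-l_i}.$$
From these we read off the residues of $P$ and $1/P$. Evaluating their partial fraction expansions at $z=0$, we get
$$P(0)=1-\sum_{j\le k}\frac{u_j^2}{Q(l_j^+)},\qquad \frac1{P(0)}=1+\sum_{i\le k}\frac{(g_i'x)^2}{l_i}\,Q(l_i).\tag{5.2}$$

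By Ky Fan's minimum principle, $\sum_{j>k}l_j\le\sum_{j>k}(g_j^+)'Wg_j^+=\sum_{j>k}l_j^+(1-u_j^2)$. Hence, for $z>l_{k+1}^+$,
$$Q(z)\ge1+\frac1z\sum_{j>k}(l_j^+-l_j)\ge1+\frac{l_{k+1}^+u_{k+1}^2}{z}.$$
So all values of $Q$ in (5.2) are at least $1$. Moreover, $1/Q(l_k^+)\le1-l_{k+1}^+u_{k+1}^2/(2l_k^+)$. With $\delta=u_k^2u_{k+1}^2l_{k+1}^+/(2l_k^+)$, this gives $V+\delta\le P(0)\le1$. Therefore
$$1+\sum_{i\le k}\frac{(g_i'x)^2}{l_i}\le\frac1{V+\delta}\le\frac1V-\delta.$$
Taking expectations and using (5.1), we obtain
$$b_k\ge\tfrac12\,\mathbb E[u_k^2u_{k+1}^2]\ \mathbb E[l_{k+1}^+/l_k^+].$$
Lemma 3.1, applied to $W^+$, bounds the last factor below by $c\,e^{-(\theta_k-\theta_{k+1})}$. ∎

**Corollary 5.2.** *We have $D_{\mathbf 1}(\theta)\ge c\,e^{-\gamma(\theta)}$ and $|\mathbb E_\theta Y_i-1|\le C\,D_{\mathbf 1}(\theta)$.*

*Proof.* By (2.1), $1-\mathbb E_\theta Y_i=d_i(b_i-b_{i-1})$. Summing over $i$ gives $D_{\mathbf 1}=\sum_{k<p}(d_k-d_{k+1})b_k$, and all the coefficients $d_k-d_{k+1}$ are positive. ∎

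### 5.2 Shrinking the logarithms of the eigenvalues

Let $a$ be the unit vector such that $\langle a,\theta\rangle$ is a positive multiple of $\theta_1-\theta_2$. For a parameter $t\ge2$, define on $\mathcal C$
$$h(\theta)=\langle a,\theta\rangle+t,\qquad w(\theta)=\|\theta+ta\|^2,\qquad v(\theta)=\frac a{h(\theta)}-\frac{2(\theta+ta)}{w(\theta)}.$$
Then $w\ge h^2\ge t^2$. Direct computation gives $\|v\|=1/h$ and $\operatorname{div}v=-1/h^2-2(p-2)/w$. Thus
$$\operatorname{div}v+\frac12\|v\|^2=-\frac1{2h^2}-\frac{2(p-2)}{w}.\tag{5.3}$$
The left side equals $2\Delta f/f$ for $f=(h/w)^{1/2}$, the expression familiar from Stein's work on the normal mean [18]. Its role in estimating other parameters goes back to the methods of Brown [4] and Stein [17].

**Proposition 5.3.** *Let $\varphi_i^*=1+v_i$, where $v_i=\langle v,\beta_i\rangle$. If $t$ is large enough, then*
$$D_{\varphi^*}(\theta)\ge\frac12D_{\mathbf 1}(\theta)+\frac9{4w(\theta)}\qquad\text{for all }\theta\in\mathcal C.$$

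*Proof.* The constants in this proof do not depend on $t$. We have $|v_i|\le1/2$, and (2.2) gives
$$D_{\varphi^*}=D_{\mathbf 1}-\sum_i\mathbb E_\theta\big[v_i(X)(Y_i-1)\big]-\sum_i\mathbb E_\theta\big[v_i(X)-\log(1+v_i(X))\big].$$
For $j\le2$, the derivatives of $v$ of order $j$ are $O(h^{-1-j})$ on $\mathcal C$. The segment from $\theta$ to $X=\theta+Z$ lies in $\mathcal C$, and each of its points $\theta'$ satisfies $h(\theta)\le(1+\|Z\|)h(\theta')$. Writing $h=h(\theta)$, Taylor's formula gives
$$v_i(X)=v_i(\theta)+\langle\nabla v_i(\theta),Z\rangle+O\big(h^{-3}(1+\|Z\|)^5\big),$$
$$v_i(X)-\log(1+v_i(X))=\tfrac12v_i(\theta)^2+O\big(h^{-3}(1+\|Z\|)^5\big).$$

Put $\varepsilon(\theta)=\sum_i\|\mathbb E_\theta[(Y_i-1)Z]-\beta_i\|$. This function is bounded by Lemma 3.1, and it tends to zero as $\gamma(\theta)\to\infty$ by Proposition 3.2. We bound the remainders by Lemma 3.1, and the terms $v_i(\theta)(\mathbb E_\theta Y_i-1)$ by Corollary 5.2. Since $\sum_i\langle\nabla v_i,\beta_i\rangle=\operatorname{div}v$, formula (5.3) yields
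$$D_{\varphi^*}\ge\Big(1-\frac Ct\Big)D_{\mathbf 1}+\frac1{h^2}\Big(\frac12-\frac Ct-C\varepsilon(\theta)\Big)+\frac{2(p-2)}w.$$

Choose $\gamma_0$ so that $C\varepsilon(\theta)\le1/8$ when $\gamma(\theta)\ge\gamma_0$. On the set $\gamma(\theta)<\gamma_0$, Corollary 5.2 bounds $D_{\mathbf 1}$ away from zero. So we can choose $t$ so large that $C/t\le1/8$, and that $C\varepsilon/t^2\le D_{\mathbf 1}/4$ on this set. In both cases
$$D_{\varphi^*}\ge\frac12D_{\mathbf 1}+\frac1{4h^2}+\frac{2(p-2)}w.$$
The result follows from $h^2\le w$ and $p\ge3$. ∎

We fix such a $t$. The resulting $w$ is the polynomial of Theorem 4.2.

## 6 Posterior distributions along a least favorable sequence

Let $(\Pi_m)$ be least favorable. In this section, $\theta$ has law $\Pi_m$ and is independent of $T$. Expectations refer to this joint law, with the index $m$ suppressed, and limits are taken as $m\to\infty$. We use the nonnegative function
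$$H(q)=q-1-\log q,\qquad q>0.$$

### 6.1 Posterior moments

The priors are discrete, and we assume no regularity for them. Nevertheless their posterior moments have a limit.

**Lemma 6.1.** *In probability, $\gamma(\theta)\to\infty$ and $w(\theta)\to\infty$. Moreover, $\mathbb E[Y_i\mid X]\to1$ in $L^1$.*

*Proof.* By Proposition 5.3 and Corollary 5.2,
$$I(\Pi_m)\ge\int D_{\varphi^*}\,d\Pi_m\ge c\int\big(e^{-\gamma}+w^{-1}\big)\,d\Pi_m.$$
This proves the first assertion.

Put $\bar Y_i=\mathbb E[Y_i\mid X]$. By (2.2), $I(\Pi_m)=-\sum_i\mathbb E\log\bar Y_i$. Hence
$$\sum_i\mathbb EH(\bar Y_i)=I(\Pi_m)-\int D_{\mathbf 1}\,d\Pi_m\le I(\Pi_m)\to0.$$
For each $\epsilon>0$ there is a constant $C_\epsilon$ with $|q-1|\le\epsilon+C_\epsilon H(q)$ for all $q>0$. This gives the second assertion. ∎

**Proposition 6.2.** *For every test variable $F$, we have $\mathbb E[F\mid X]\to\mathbb EF^\infty$ in $L^1$.*

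*Proof.* The number $\mathbb E|\mathbb E[F\mid X]|$ is the total variation of the measure $\mathbb E[F;X\in dx]$. That measure is the $\Pi_m$-average of the measures $\kappa_F^\theta$, each translated by $\theta$. Since $\gamma(\theta)\to\infty$ in probability, Proposition 3.2 gives
$$\mathbb E\big|\mathbb E[F\mid X]\big|=\|\Pi_m*\kappa_F\|_{L^1}+o(1).\tag{6.1}$$

The $\Pi_m$ have mass one, so
$$\mathcal J=\{f\in L^1(\mathbb R^p):\|\Pi_m*f\|_{L^1}\to0\}$$
is a closed ideal. By Lemma 6.1 and (6.1), it contains $\kappa_{Y_i-1}$ for every $i$. By Propositions 3.3 and 2.2, it contains every function of integral zero. Now apply (6.1) to the test variable $F-\mathbb EF^\infty$. ∎

### 6.2 Reweighting the prior

The Bayes estimator of $\Pi_m$ need not be optimal for the measure $w\,\Pi_m$. We estimate the difference, as one does in Blyth's method [3, 5]. Proposition 6.2 supplies the precise constant that we need.

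**Proposition 6.3.** *We have*
$$\limsup_{m\to\infty}\int w\,(D_{\varphi^*}-D_{\Pi_m})\,d\Pi_m\le2.$$

*Proof.* Put $Y_0=1$. For a random variable $V$ and $0\le i\le p$, write
$$[V]_i=\frac{\mathbb E[VY_i\mid X]}{\mathbb E[Y_i\mid X]}.$$
Given $X$, this is an expectation with respect to a probability measure. Inside brackets, $w$ stands for $w(\theta)$. By (2.2),
$$\int wD_\varphi\,d\Pi_m=\sum_{i=1}^p\mathbb E\Big\{[w]_0\,(1+\log\varphi_i)-\varphi_i\,\bar Y_i\,[w]_i\Big\}.$$
The maximum over $\varphi_i>0$ of the expression in braces exceeds its value at $\varphi_i=1/\bar Y_i$ by $[w]_0\,H([w]_i/[w]_0)$. Since $H(q)\le(q-1)^2/(2\min(q,1))$, it follows that
$$\int w\,(D_{\varphi^*}-D_{\Pi_m})\,d\Pi_m\le\mathbb E\,\Xi,\qquad \Xi=\sum_{i=1}^p\frac{([w]_i-[w]_0)^2}{2\min([w]_i,[w]_0)}.$$
We show that $\Xi$ is uniformly integrable and tends to $2$ in probability.

Write $X+ta=r\omega$ with $\|\omega\|=1$ and $r\ge t\ge1$. Since $\theta=X-Z$,
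$$[w]_i=r^2-2r\langle\omega,[Z]_i\rangle+\big[\|Z\|^2\big]_i.\tag{6.2}$$
Put $J=1+\sum_{i=0}^p[\|Z\|^2]_i$.

*Uniform integrability.* By (6.2), $|[w]_i-[w]_0|\le5rJ$. As $w\ge1$ on $\mathcal C$, we also have $r\le w(\theta)^{1/2}(1+\|Z\|)$. The Cauchy–Schwarz inequality then gives $r^2\le2J[w]_i$. Therefore $\Xi\le25pJ^3$.

By Jensen's inequality, used twice,
$$\big[\|Z\|^2\big]_i^4\le\big[\|Z\|^{16}\big]_i^{1/2}\le\Big(\mathbb E\big[Y_i\|Z\|^{16}\mid X\big]\ \mathbb E\big[Y_i^{-1}\mid X\big]\Big)^{1/2}.$$
The expectation of the right side is at most $(\mathbb E[Y_i\|Z\|^{16}]\,\mathbb E[Y_i^{-1}])^{1/2}$, which is bounded by Lemma 3.1. Thus $\mathbb EJ^4\le C$ and $\mathbb E\,\Xi^{4/3}\le C$.

*Convergence.* By Lemmas 6.1 and 3.1, $r\to\infty$ in probability. The variable $J$ is bounded in probability. By Proposition 6.2, for $1\le i\le p$,
$$[Z]_i-[Z]_0\longrightarrow\mathbb E[Y_i^\infty Z^\infty]-\mathbb EZ^\infty=\beta_i$$
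in probability. So (6.2) gives $[w]_i/r^2=1+o_P(1)$ and $([w]_i-[w]_0)/r=-2\langle\omega,\beta_i\rangle+o_P(1)$. Since the $\beta_i$ are orthonormal,
$$\Xi=2\sum_{i=1}^p\langle\omega,\beta_i\rangle^2+o_P(1)=2+o_P(1).\qquad∎$$

*Proof of Theorem 4.2.* Proposition 5.3 gives $\int wD_{\varphi^*}\,d\Pi_m\ge9/4$. Together with Proposition 6.3, this yields
$$\liminf_{m\to\infty}\int wD_{\Pi_m}\,d\Pi_m\ge\frac94-2=\frac14.\qquad∎$$

This completes the proof of Theorem 1.1.

## 7 Concluding remarks

We record two consequences. The first concerns doing as well as possible at one point while remaining minimax. Problems of this type were studied for a normal mean by Bickel [2].

**Corollary 7.1.** *The infimum of $R(I_p,A)$ over all minimax estimators $A$ is attained by a proper Bayes minimax estimator.*

*Proof.* The loss is convex in $A$. So replacing $A$ by the Haar average of $O'A(OWO')O$ increases neither its maximal risk nor its risk at $I_p$. Now apply Proposition 4.3 with $K=\{0\}$ and $\psi=0$. ∎

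**Corollary 7.2.** *Every admissible equivariant minimax estimator $A$ is a limit in probability of proper Bayes minimax estimators.*

*Proof.* Take compact sets $K_m\ni I_p$ increasing to the whole parameter space, and let $B_m$ be given by Theorem 1.1. The estimator $A_m=(A+B_m)/2$ is minimax, and its risk on $K_m$ is at most that of $A$. Moreover,
$$R(I_p,A_m)\le R(I_p,A)-\delta_m,\qquad \delta_m=\mathbb E_{I_p}\sum_i\log\cosh\big(\tfrac12\log\lambda_i\big),$$
where the $\lambda_i$ are the eigenvalues of $A^{-1}B_m$.

Suppose that $\delta_m\ge\delta>0$ along a subsequence. The numbers $\mathbb E_{I_p}\operatorname{tr}A_m$ are bounded. By Komlós' theorem [10], the Cesàro means of a further subsequence converge almost everywhere. By convexity and Fatou's lemma, the limit has risk at most that of $A$ everywhere, and strictly smaller risk at $I_p$. This contradicts admissibility. Hence $\delta_m\to0$, and $B_m\to A$ in probability. ∎

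Two questions are left open. Our priors are limits of solutions of finite convex programs, and we have no closed formula for them. Also, we do not decide whether a proper Bayes minimax estimator exists for $p=2$, where the last term in (5.3) vanishes.

**Example.** Return to $p=3$ and $n=5$, where $(d_1,d_2,d_3)=(3,\tfrac32,\tfrac12)$. Formula (3.1) gives
$$\beta_1=-\big(\tfrac23,0,0\big),\qquad \beta_2=-\big(\tfrac16,1,0\big),\qquad \beta_3=-\big(\tfrac16,\tfrac13,2\big).$$
The limit model is a location problem in only three dimensions, below Strawderman's threshold of five. The difference is made by the wall $\theta_1=\theta_2$. Near it, Corollary 5.2 provides a gain bounded away from zero, and this permits the term $a/h$ in $v$. With $v$ a multiple of $(\theta+ta)/w$ alone, the left side of (5.3) could be no smaller than $-1/(2w)$. With the term $a/h$ it is at most $-5/(2w)$, which is enough to exceed the constant $2$ of Proposition 6.3.
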